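\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape{(\roman*)}}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
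\newcommand{\sfK}{\mathsf{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\oK}{\overline{K}}
\newcommand{\wt}{\widetilde}

\title[A Chebotarev theorem for special points]{A $p$-adic Chebotarev theorem for special points and pointwise criteria on Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Galois groups of special points fill out the Galois group of the Shilov point of a Shimura variety with good reduction, wild inertia included. As a consequence, special points form an effective set, and the crystallinity or semi-stability of any $p$-adic local system can be tested on them. This answers a question of Guo and Yang for abelian type at odd hyperspecial primes, and for arbitrary type at almost all primes. We also prove that, on any smooth formal scheme over a base of ramification index less than $p-1$, every set of unramified points with Zariski dense reduction is a test set.
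\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Special points as test points}

Let $K$ be a finite extension of $\IQ_p$, let $X$ be a smooth $p$-adic formal scheme over $\sO_K$, and let $T$ be a $\IZ_p$-local system on the generic fiber $X_\eta$. A basic problem of relative $p$-adic Hodge theory is to read off the properties of $T$ from the Galois representations $T_x$ at classical points. Two general answers are known.
\begin{enumerate}[label=\upshape{(\Roman*)}]
\item By Liu--Zhu \cite{LZ}, one point on each connected component decides whether $T$ is de Rham.
\item By Guo--Yang \cite{GY}, any \emph{effective} set of points decides whether $T$ is crystalline or semi-stable.
\end{enumerate}
Effectivity, recalled in Definition \ref{def:effective}, asks that the inertia groups of the given points generate the global inertia group, on $X$ and on a large class of covers. The effective sets exhibited in \cite{GY} contain entire residue polydiscs.

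A Shimura variety has a distinguished countable set of points, the special points, whose Galois theory is described by class field theory. Guo and Yang ask in \cite[Rmk.~1.2]{GY} whether this set is effective when the variety has good reduction. The difficulty is that the covers to be detected are arbitrary wild covers of affinoids, with no relation to the Shimura datum. Our first result answers the question.

Let $(G,\mathcal{D})$ be a Shimura datum with reflex field $E$, let $v\mid p$ be a place of $E$, and let $\sfK=\sfK_p\sfK^p$ be a level with $\sfK^p$ neat.

\begin{theorem}[Effectivity of special points]\label{thm:main}
Assume one of the following.
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{main:a} The datum is of abelian type, $p>2$, and $\sfK_p$ is hyperspecial.
\item\label{main:b} The datum is arbitrary, and $v$ lies outside a finite set of places depending on $(G,\mathcal{D},\sfK)$.
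\end{enumerate}
Let $K/E_v$ be any finite extension, and let $X$ be the $p$-adic completion over $\sO_K$ of the integral canonical model of $\Sh_\sfK(G,\mathcal{D})$. Then the special points of $X_\eta$ form an effective set.

In particular, a $\IZ_p$-local system on $X_\eta$ is crystalline (resp.\ semi-stable) if and only if its stalk at every special point is crystalline (resp.\ semi-stable).
\end{theorem}

The local system is arbitrary: it need not be automorphic, nor even algebraic. For Siegel modular varieties, a single isogeny class of test points is enough, at every prime.

\begin{corollary}[One isogeny class]\label{cor:siegel}
Let $X$ be the $p$-adic completion over $\sO_K$ of the moduli space of principally polarized abelian $g$-folds with a neat level structure prime to $p$. Let $\mathsf{E}$ be an elliptic curve with complex multiplication by a field in which $p$ splits. Then the points of $X_\eta$ whose abelian variety is geometrically isogenous to $\mathsf{E}^g$ form an effective set.
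\end{corollary}

\subsection{A Chebotarev theorem at the Shilov point}\label{sub:cheb}

Both statements follow from a sharper one, in which neither the type of the datum nor the level at $p$ is restricted. Put $S=\Sh_\sfK(G,\mathcal{D})\otimes_EK$. Let $\sS$ be any smooth separated $\sO_K$-scheme of finite type whose generic fiber is open in $S$, and let $X$ be a connected component of its $p$-adic completion. Let $L$ be the completed residue field of the Shilov point of $X_\eta$. Its residue field is imperfect when $\dim S>0$. Two points of $S$ are \emph{$p$-Hecke translates} of each other if they can be written as $[h,b]$ and $[h,bg]$ with $g\in G(\IQ_p)$.

\begin{theorem}[Chebotarev theorem for special points]\label{thm:cheb}
Let $\Sigma$ be a set of special points of $X_\eta$ that are unramified over $K$, and let $\sC\subset X_\eta$ be the set of their $p$-Hecke translates. Let $U\subset X$ be a non-empty open, and let $f\colon\pi_1(U_\eta)\to\Gamma$ be a continuous homomorphism to a finite group.
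\begin{enumerate}
\item\label{cheb:i} Assume that the reduction of $\Sigma$ is Zariski dense in the special fiber $X_s$. Then every element of $f(I_L)$ is conjugate to an element of $f(I_y)$ for some $y\in\sC\cap U_\eta$.
\item\label{cheb:ii} Assume that every closed point of some dense open of $X_s$ lifts to a point of $\Sigma$ with the same residue field. Then every element of $f(\Gal_L)$ is conjugate to an element of $f(\Gal_y)$ for some $y\in\sC\cap U_\eta$.
\end{enumerate}
\end{theorem}

Every finite quotient of $\Gal_L$ is a quotient of $\pi_1(U_\eta)$ for small $U$ \cite[\S6.3]{GY}. So \ref{cheb:ii} says that special points meet every conjugacy class of every finite quotient of $\Gal_L$. Its hypothesis holds for Hodge type in case \ref{main:a} of Theorem \ref{thm:main}, and always in case \ref{main:b}. Applying it modulo $\ell^n$ for all $n$ gives the following.

\begin{corollary}[Special stalks determine the character]
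Assume the hypothesis of Theorem \ref{thm:cheb}.\ref{cheb:ii}, and let $\ell$ be any prime. If two $\IZ_\ell$-local systems on $X_\eta$ have the same character on $\Gal_y$ for every special point $y$, then they have the same character on $\Gal_L$.
\end{corollary}

\begin{remark}[Related density theorems]
Herrero--Menares--Rivera-Letelier \cite{HMR} and Disegni \cite{Dis} study when CM points on modular and Shimura curves converge to a Shilov point. Their results concern the points, whereas Theorem \ref{thm:cheb} concerns the Galois groups. Asvin G--Wei--Yin \cite{AWY} prove a Chebotarev theorem over local fields of a different kind, which computes the measure of the set of rational points with a given splitting type.
\end{remark}

\subsection{Small ramification}

Special points of unbounded ramification cannot be omitted from Theorem \ref{thm:main}; see Example \ref{ex:sharp}. For the pointwise criterion alone, however, much less is needed when the base field is only slightly ramified. The next result involves no Shimura variety.

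\begin{theorem}[Pointwise criterion for unramified points]\label{thm:small}
Assume that $K/\IQ_p$ has ramification index $e<p-1$. Let $X$ be a smooth $p$-adic formal scheme over $\sO_K$, and let $\Sigma\subset X_\eta$ be a set of unramified classical points whose reduction is Zariski dense. Then a $\IZ_p$-local system on $X_\eta$ is crystalline (resp.\ semi-stable) if and only if it is so at every point of $\Sigma$.
\end{theorem}

The bound on $e$ is sharp. The theorem applies with $K=E_v$ in case \ref{main:a} of Theorem \ref{thm:main} and, for almost all $v$, in case \ref{main:b}. There the unramified special points are already a test set.

\begin{remark}[Scope]
We do not prove Theorem \ref{thm:main} for abelian type at $p=2$, apart from the Siegel case, or for exceptional type at the excluded primes. For any smooth model in those cases, Theorem \ref{thm:cheb} reduces the question to the density of the reductions of unramified special points.

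The relative $p$-adic monodromy theorem has recently been proved for curves by Diao--Moon--Yao \cite{DMY} and locally in all dimensions by Du \cite{Du}. We do not use these results. Nor do we settle the stronger question of \cite[Rmk.~1.4]{LZ}, which asks for a single finite \'etale cover making every stalk semi-stable.
\end{remark}

\subsection{Hecke operators on the Shilov field}

We describe the proof of Theorem \ref{thm:cheb}. Take unramified special points $x_i$ whose reductions leave every proper closed subset of $X_s$. Their limit in an ultrapower is the Shilov point, and sequences of Galois elements at the $x_i$ converge to elements of $\Gal_L$. One sees only a small subgroup in this way, because special points have essentially abelian monodromy.

To move this subgroup around, we enlarge $\Gal_L$ to the group $\sA$ of those automorphisms of $\widehat{\overline{L}}$ that act on the limit point by a Hecke operator. Shimura's reciprocity law provides an element $\Phi$ of $\sA$ that lifts Frobenius and acts through a cocharacter $\nu$ of $G$. We then compute in two ways the factor by which $\Phi$ scales the Haar measure of $\sA$. Residue degrees show that it is $q^{\dim S}$. It is also the Jacobian of a Hecke operator on the Lie algebra of the monodromy group. Since the Hodge cocharacter is minuscule, $q^{\dim S}$ is the largest value that such a Jacobian can take. This forces the monodromy to lie in the parabolic subgroup $P=MN$ attached to $\nu$, and the image of $\sA$ to contain all of $N(\IQ_p)$.

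A general element of $P$ is conjugate into $M$ by an element of $N(\IQ_p)$. An argument with Teichm\"uller representatives shows that every inertia element lying over $M$ is a limit of inertia elements at the $x_i$. This step accounts for the wild covers that the Hecke tower does not see. Conjugating back replaces the $x_i$ by Hecke translates, which are again special.

\begin{remark}[Origin of the ideas]
That Frobenius acts on special points through a Hecke operator is the starting point of the work of Moonen \cite{Moo} and Edixhoven--Yafaev \cite{EY} on the Andr\'e--Oort conjecture. The use of a Frobenius lift on the Shilov field to control ramification goes back to Ihara--Miki \cite{IM}. For canonical models, the parabolic structure is part of Serre--Tate theory \cite{Kat,SZ}; see also \cite{MY} for the Frobenius lift. Here it is deduced from the reciprocity law alone, which is why the type of the datum plays no role. The estimate behind Theorem \ref{thm:small} is a form of Raynaud's bound \cite{Ray}.
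\end{remark}

\subsection{Outline}
Section \ref{sec:limits} sets up limits of classical points. Section \ref{sec:group} determines the structure of $\sA$. In Section \ref{sec:cheb} we prove Theorem \ref{thm:cheb}, Theorem \ref{thm:main} and Corollary \ref{cor:siegel}. Section \ref{sec:small} proves Theorem \ref{thm:small} and shows that the results are sharp.

\subsection{Conventions}
We write $\pi$ for a uniformizer of $K$, $k$ for its residue field, and $I_K\subset\Gal_K$ for the inertia group. For a connected smooth formal scheme $X$ over $\sO_K$, we let $\kappa$ be the function field of $X_s$. The \emph{Shilov field} $L$ is the fraction field of the completed local ring of $X$ at its generic point. It has uniformizer $\pi$ and residue field $\kappa$, and $I_L\subset\Gal_L$ is the subgroup acting trivially on $\overline{\kappa}$.

We use the same letter for a classical point $x$ and a $\oK$-point above it. We write $\Gal_x\subset\Gal_K$ for its stabilizer and put $I_x=\Gal_x\cap I_K$. The point is \emph{unramified} if $I_x=I_K$. The group $\pi_1(X_\eta)$ classifies finite \'etale covers. It receives maps from $\Gal_x$ and $\Gal_L$, well defined up to conjugation. A cover is \emph{unramified at $x$} if $I_x$ acts trivially on its fiber. Finally, $d=\dim S$, $\fg$ is the Lie algebra of $G_{\IQ_p}$, $Z$ is the center of $G$, and we fix an embedding $\overline{\IQ}\subset\oK$ inducing $v$.

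\section{Limits of classical points}\label{sec:limits}

In this section $X=\Spf(A)$ is a connected smooth affine formal scheme over $\sO_K$. We explain how sequences of Galois elements at classical points converge to elements of $\Gal_L$.

\subsection{Ultrapowers}

Fix a non-principal ultrafilter $\omega$ on $\IN$. The words ``almost all $i$'' and all limits over $i$ refer to $\omega$.

\begin{construction}
Let $B$ be the subring of the ultrapower $\oK^\omega$ formed by the classes of bounded sequences. It is a valuation ring with algebraically closed fraction field. Its residue field $\Omega$ is algebraically closed, and complete for the absolute value $|(a_i)|=\lim|a_i|$. A sequence $(\sigma_i)$ in $\Gal_K$ defines an isometric automorphism $\sigma_\omega$ of $\Omega$.

Let $Y$ be a separated $K$-scheme of finite type. A sequence $(y_i)$ in $Y(\oK)$ is \emph{bounded} if the point it defines in $Y(\oK^\omega)$ lies in $Y(B)$. It then has a \emph{limit} $y_\omega\in Y(\Omega)$. Morphisms preserve bounded sequences and their limits. By the valuative criterion, any lift of a bounded sequence along a finite morphism is bounded.
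\end{construction}

Likewise, a sequence $(y_i)$ in $X_\eta(\oK)$ gives a homomorphism $A\to B$, and hence a continuous homomorphism $y_\omega\colon A\to\Omega$. We call the sequence \emph{generic} if each proper closed subset of $X_s$ misses the reduction of $y_i$ for almost all $i$. In that case $y_\omega$ sends $A\smallsetminus\pi A$ to elements of absolute value $1$, so it extends to an isometric embedding $L\to\Omega$. Since $X_s$ has only countably many closed subsets, every set of points with Zariski dense reduction contains a generic sequence.

\begin{lemma}\label{lem:specialize}
Let $(y_i)$ be a sequence in $X_\eta(\oK)$, and let $\sigma_i\in\Gal_{y_i}$. Let $C$ be a completed algebraic closure of $L$, and let $\sigma\in\Gal_L$. Suppose that there is an embedding $j\colon C\to\Omega$ with $j|_A=y_\omega$ and $j\sigma=\sigma_\omega j$. Then for every continuous $f\colon\pi_1(X_\eta)\to\Gamma$ with $\Gamma$ finite, $f(\sigma)$ is conjugate to $f(\sigma_i)$ for almost all $i$.
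\end{lemma}

\begin{proof}
Let $Y\to\Spec(A[1/p])$ be the $\Gamma$-torsor defined by $f$. Its pullback to $B$ is trivial, because $B$ is integrally closed in an algebraically closed field. Hence the fiber of $Y$ over $y_\omega$ is identified with the ultraproduct of the fibers over the $y_i$, compatibly with $\Gamma$ and with $(\sigma_i)$. On the other hand, $j$ identifies it with the fiber over $C$, and carries $\sigma$ to $\sigma_\omega$. These are finite sets of fixed cardinality, so the claim follows.
\end{proof}

\subsection{Unramified sequences}

Let $\Omega_0\subset\Omega$ be the image of the bounded sequences in $K^\ur$. It is a complete discretely valued field with uniformizer $\pi$ and algebraically closed residue field $\overline{k}^\omega$. Every $\sigma_\omega$ preserves $\Omega_0$. Any two of them commute on $\Omega_0$, since $K^\ur/K$ is abelian.

A generic sequence of unramified points embeds $L$ into $\Omega_0$. Fix such a sequence, and let $C$ be the completed algebraic closure of $L$ inside $\Omega$. By Hensel's lemma, $\Omega_0$ contains every unramified extension in $\Omega$ of any of its complete subfields containing $K$.

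\begin{lemma}\label{lem:extend}
Let $C_0$ be a complete field with $L\subset C_0\subset C\cap\Omega_0$ and with algebraically closed residue field. Then every continuous automorphism $\alpha$ of $C$ over $C_0$ equals $\iota_\omega|_C$ for some sequence $(\iota_i)$ in $I_K$.
\end{lemma}

\begin{proof}
Finite extensions of $C_0$ are defined by Eisenstein polynomials, and these remain Eisenstein over $\Omega_0$. So the restriction of $\alpha$ to $\overline{C}_0$ extends to an $\Omega_0$-automorphism of the algebraic closure $\overline{\Omega}_0\subset\Omega$. We denote it by $\alpha$ as well.

Let $\Omega_1/\Omega_0$ be a finite extension. It is generated by a root $\theta$ of an Eisenstein polynomial, which is the limit of Eisenstein polynomials $P_i$ over $K^\ur$. Both $\theta$ and $\alpha(\theta)$ are limits of roots of the $P_i$, and $I_K$ permutes the roots of $P_i$ transitively. Hence $\alpha|_{\Omega_1}$ is induced by a sequence in $I_K$.

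Now choose $c_1,c_2,\ldots\in\overline{L}$ dense in $C$, together with sequences $(c_{m,i})_i$ and $(c'_{m,i})_i$ representing $c_m$ and $\alpha(c_m)$. For each $r$ and almost all $i$, the preceding paragraph gives $\iota\in I_K$ such that
\[
|\iota(c_{m,i})-c'_{m,i}|\le 1/r\qquad\text{for all }m\le r.
\]
Choose $\iota_i$ so that this holds for the largest possible $r\le i$. Then $\iota_\omega(c_m)=\alpha(c_m)$ for all $m$, so $\iota_\omega=\alpha$ on $C$.
\end{proof}

\section{The Galois--Hecke group of the Shilov point}\label{sec:group}

We return to the setting of \S\ref{sub:cheb}. After shrinking, we assume that $X=\Spf(A)$ is the completion of an affine open $\Spec(R)\subset\sS$. The field $\mathrm{Frac}(R)$ is dense in $L$.

\subsection{The tower at $p$}

Let $S_\infty=\varprojlim_{\sfK'}\Sh_{\sfK'\sfK^p}(G,\mathcal{D})\otimes_EK$, where $\sfK'$ runs through the compact open subgroups of $G(\IQ_p)$. The group $G(\IQ_p)$ acts on the right on the $K$-scheme $S_\infty$, and the geometric points at level $\sfK'$ are the $\sfK'$-orbits. Let $\Delta$ be the kernel of this action.

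\begin{lemma}\label{lem:stab}
The group $\Delta$ is central. It is the stabilizer of every geometric point of $S_\infty$ lying over a generic point of $S$.
\end{lemma}

\begin{proof}
Suppose that $g$ fixes such a point. The fixed locus of $g$ is closed and defined over $E$, so it contains a complex point $[h,b]$ with $h$ Hodge generic. For each $\sfK'$ there is then $\gamma\in G(\IQ)$ with $\gamma h=h$ and $\gamma b\in bg\sfK'\sfK^p$. The element $\gamma$ centralizes the Mumford--Tate group of $h$, which contains $G^{\mathrm{der}}$. So $\gamma\in Z(\IQ)$. Thus $g\in Z(\IQ)\sfK'\sfK^p$ for every $\sfK'$, and therefore $g$ is central and acts trivially on $S_\infty$.
\end{proof}

The next lemma is the only input from the theory of complex multiplication. For a cocharacter $\nu$ of $G_{\IQ_p}$, let $\fg_m$ be the subspace of $\fg$ on which $\nu$ has weight $m$. Let $Z_0$ be the maximal compact subgroup of $Z(\IQ_p)$.

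\begin{lemma}[Local reciprocity law]\label{lem:rec}
There are an integer $n\geq1$, an element $w\in\Gal_K$ inducing the $q$-th power map on $\overline{k}$ for $q=p^n$, and elements $w_t\in I_K$ for $t\in\IZ_p^\times$, with the following property. For every special point $\wt{x}\in S_\infty(\oK)$ there is a cocharacter $\nu$ of $G_{\IQ_p}$ such that:
\begin{enumerate}
\item\label{rec:i} $w(\wt{x})=\wt{x}\,\nu(p)^{-1}$ and $w_t(\wt{x})=\wt{x}\,\nu(t)$;
\item\label{rec:ii} the weights of $\nu$ on any fixed representation of $G$ are bounded independently of $\wt{x}$, and
\begin{equation}\label{eq:bound}
\sum_{m>0}m\dim\fg_m\le nd;
\end{equation}
\item\label{rec:iii} if the image of $\wt{x}$ in $S$ is unramified, then $\nu(\IZ_p^\times)\subset Z_0\sfK_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\IQ_p$ has finitely many extensions of each degree. So there is a finite Galois extension $F/\IQ_p$ that contains $K$ and splits every subtorus of $G_{\IQ_p}$. Put $n=[F:\IQ_p]$.

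Write $\wt{x}=[h,b]$. Let $H$ be the Mumford--Tate torus of $h$, and let $\mu$ be its Hodge cocharacter. Let $\sigma$ be an element of the Weil group of $F$ corresponding to $s\in F^\times$. By the definition of the canonical model \cite[\S12]{Mil} and the compatibility of local and global class field theory,
\[
\sigma[h,b]=[h,\,N_{F/\IQ_p}(\mu(s))^{\pm1}\,b],
\]
where the sign depends only on conventions. For $s\in\IQ_p^\times$ the norm equals $\nu_0(s)$, where $\nu_0=\prod_{\tau\in\Gal(F/\IQ_p)}\tau\mu$. Take for $w$ an element corresponding to $p^{\pm1}$, with the sign chosen so that it induces the $p^n$-th power map. With $\nu=b_p^{-1}\nu_0^{\pm1}b_p$ and $w_t$ corresponding to $t^{\pm1}$, for the appropriate signs, we obtain \ref{rec:i}.

The $n$ cocharacters $\tau\mu$ commute with one another. Each has weights $-1,0,1$ on $\fg$, and the weights $\pm1$ have multiplicity $d$. This gives \eqref{eq:bound}. The weights on other representations are bounded for the same reason, which proves \ref{rec:ii}.

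In \ref{rec:iii}, the element $w_t$ fixes the image of $\wt{x}$. So there are $\gamma\in G(\IQ)$ and $c\in\sfK$ with $\gamma h=h$ and $\gamma b=b\,\nu(t)c$. Since $\gamma$ centralizes $H$, the elements $\nu(t)$ and $c_p$ commute. Hence $\gamma$ generates a relatively compact subgroup of $G(\mathbb{A}_f)$. As $\gamma$ also fixes $h$, its image in $G^{\mathrm{ad}}(\IQ)$ has finite order. By the neatness of $\sfK^p$, this image is trivial. Therefore $\gamma\in Z_0$ and $\nu(t)=\gamma c_p^{-1}$.
\end{proof}

\subsection{Limits of special points}\label{sub:limit}

Fix a generic sequence $(x_i)$ of unramified special points of $X_\eta$. As in Section \ref{sec:limits}, it gives inclusions $L\subset\Omega_0$ and $L\subset C\subset\Omega$. Choose lifts $\wt{x}_i\in S_\infty(\oK)$. Taking limits at each finite level, we get a point $\wt{\xi}\in S_\infty(C)$ above the tautological point $\xi\in S(L)$. If $g_i\to g$ in $G(\IQ_p)$, then the limit of $(\wt{x}_ig_i)$ is $\wt{\xi}g$.

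Let $L_\infty\subset C$ be the closure of the field of definition of $\wt{\xi}$. It is also the closure of the field of definition of every $\wt{\xi}g$, and $C$ is its completed algebraic closure.

Let $\nu_i$ be the cocharacter of $\wt{x}_i$ given by Lemma \ref{lem:rec}. In a faithful representation of $G$, the projectors onto the weight spaces of $\nu_i$ are polynomials in $\nu_i(1+p)$ with coefficients independent of $i$. By Lemma \ref{lem:rec}.\ref{rec:iii} they stay in a compact set. So the $\nu_i$ converge to a cocharacter $\nu$ of $G_{\IQ_p}$, which still satisfies \eqref{eq:bound}. Put $a=\nu(p)^{-1}$. Let $P=MN$ be the parabolic subgroup with
\[
\fp=\bigoplus_{m\ge0}\fg_m,\qquad \mathrm{Lie}(M)=\fg_0,\qquad \fn=\bigoplus_{m>0}\fg_m .
\]

\begin{definition}
The \emph{Galois--Hecke group} $\sA$ consists of the pairs $(\alpha,g)$, where $\alpha$ is an isometric $K$-automorphism of $C$, $g\in G(\IQ_p)$, and $\alpha(\wt{\xi})=\wt{\xi}g$. Multiplication is componentwise. We let $\rho\colon\sA\to G(\IQ_p)$ be the second projection. We let $\sA_0$ be the normal subgroup of pairs for which $\alpha$ acts trivially on the residue field $\overline{\kappa}$ of $C$.
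\end{definition}

The subgroup $\rho^{-1}(\sfK_p)$ is closed in $\Gal_L\times\sfK_p$ and surjects onto $\Gal_L$. Its image $J=\rho(\sA)\cap\sfK_p$ is thus a compact $p$-adic Lie group. Its Lie algebra $\fs\subset\fg$ is normalized by $\rho(\sA)$. For $(\alpha,g)\in\sA$, the automorphism $\alpha$ preserves $L_\infty$, and $\alpha|_{L_\infty}$ depends only on $g$.

The reciprocity law supplies two kinds of elements of $\sA$.
\begin{itemize}
\item The constant sequence $w$ defines an automorphism $\Phi$ of $\Omega$ with $\Phi(\wt{\xi})=\wt{\xi}a$. It preserves $L_\infty$, and hence $C$. So $(\Phi,a)\in\sA$. It induces the $q$-th power map on the residue field of $\Omega_0$, which contains $\overline{\kappa}$.
\item The constant sequence $w_t$ defines an automorphism of $\Omega$ that fixes $\Omega_0$. Its restriction to $C$ lies in $I_L$, and so $\nu(t)\in\rho(\sA_0)$ for all $t\in\IZ_p^\times$.
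\end{itemize}

\subsection{The structure theorem}

We will use twice the following standard fact, which is proved by induction on the weight filtration of $N$. If $m\in M(\IQ_p)$ and $\Ad(m)-1$ is invertible on $\fn$, then
\begin{equation}\label{eq:conj}
\{umu^{-1}\mid u\in N(\IQ_p)\}=m\,N(\IQ_p).
\end{equation}

\begin{theorem}\label{thm:structure}
With the notation above, the following hold.
\begin{enumerate}
\item\label{str:i} $\rho(\sA)\subset P(\IQ_p)$.
\item\label{str:ii} $N(\IQ_p)\subset\rho(\sA_0)$.
\item\label{str:iii} If $(\alpha,m)\in\sA_0$ and $m\in M(\IQ_p)$, then $\alpha=\iota_\omega|_C$ for some sequence $(\iota_i)$ in $I_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1:} We show that $\fn\subset\fs\subset\fp$.

Put $\sfK'=\sfK_p\cap a\sfK_pa^{-1}$ and $J'=\rho(\sA)\cap\sfK'=J\cap aJa^{-1}$. Let $\xi'$ be the image of $\wt{\xi}$ at level $\sfK'$, and let $L'\subset C$ be the closure of its field of definition. At level $\sfK_p$ the corresponding field is $L$. At level $a\sfK_pa^{-1}$ it is $\Phi(L)$, because $\wt{\xi}a=\Phi(\wt{\xi})$. So $L'$ is a finite extension of both $L$ and $\Phi(L)$.

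The conjugates of $\xi'$ over $L$ are the images of the points $\wt{\xi}g$ with $g\in J$. Its conjugates over $\Phi(L)$ are the images of the points $\wt{\xi}g$ with $g\in aJa^{-1}$. By Lemma \ref{lem:stab}, the stabilizer of $\wt{\xi}$ in either $\sfK_p$ or $a\sfK_pa^{-1}$ is central, and hence lies in $\sfK'$. Therefore
\[
[L':L]=[J:J'],\qquad [L':\Phi(L)]=[aJa^{-1}:J'].
\]
The fields $L$ and $\Phi(L)$ are complete and discretely valued. They have the same uniformizer $\pi$, and their residue fields are $\kappa$ and $\kappa^q$. The degree of a finite extension of such a field is the product of the ramification index and the residue degree. We conclude that
\begin{equation}\label{eq:modulus}
\bigl|\det\bigl(\Ad(a)\mid\fs\bigr)\bigr|_p=\frac{[aJa^{-1}:J']}{[J:J']}=\frac{[L':\Phi(L)]}{[L':L]}=[\kappa:\kappa^q]=p^{nd}.
\end{equation}
Since $\fs$ is stable under $\Ad(a)$, it is the direct sum of the subspaces $\fs_m=\fs\cap\fg_m$. So \eqref{eq:modulus} reads $\sum_m m\dim\fs_m=nd$. By \eqref{eq:bound}, this forces $\fs_m=\fg_m$ for $m>0$ and $\fs_m=0$ for $m<0$.

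\smallskip
\textbf{Step 2:} We prove \ref{str:i} and \ref{str:ii}.

Let $g\in\rho(\sA)$ and $P'=gPg^{-1}$. As $g$ normalizes $\fs$, we have $\fn\subset\fs\subset\mathrm{Lie}(P')$, and so $N\subset P'$. For any two parabolic subgroups, $(P\cap P')N$ is parabolic \cite[Prop.~4.4]{BT}. Hence $P\cap P'$ is parabolic. Conjugate parabolic subgroups that share a Borel subgroup are equal, so $P'=P$ and $g\in P(\IQ_p)$.

By Step 1, $J$ contains an open subgroup of $N(\IQ_p)$. The conjugates of this subgroup by the powers of $a$ exhaust $N(\IQ_p)$, so $N(\IQ_p)\subset\rho(\sA)$. The $q$-th power map commutes with every automorphism of $\overline{\kappa}$. So the commutator of $(\Phi,a)$ with any element of $\sA$ lies in $\sA_0$. Thus $\rho(\sA_0)$ contains $aua^{-1}u^{-1}$ for all $u\in N(\IQ_p)$. By \eqref{eq:conj} with $m=a^{-1}$, these elements make up $N(\IQ_p)$.

\smallskip
\textbf{Step 3:} We prove \ref{str:iii}.

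Let $L_1$ be the closed subfield of $C$ generated by the fields $\Phi^r(L)$ for $r\in\IZ$. It is stable under $\Phi$ and is contained in $L_\infty\cap\Omega_0$. In particular, it is discretely valued with uniformizer $\pi$. Its residue field lies between $\bigcup_r\kappa^{1/q^r}$ and $\overline{\kappa}$, and is therefore perfect. Every element of $L_1$ is thus a series in $\pi$ whose coefficients are Teichm\"uller representatives.

Let $z\in L_1^\times$ be a Teichm\"uller representative, so that $\Phi(z)=z^q$. As $m$ commutes with $a$, the automorphisms $\alpha$ and $\Phi$ commute on $L_\infty$. Hence $\zeta=\alpha(z)/z$ satisfies $\Phi(\zeta)=\zeta^q$. Since $\Phi$ is an isometry, this gives $|\zeta^q-1|=|\zeta-1|$. On the other hand $|\zeta-1|<1$, because $\alpha$ is trivial on $\overline{\kappa}$. If $\zeta\ne1$, this implies $|\zeta^q-1|<|\zeta-1|$. So $\zeta=1$, and $\alpha$ fixes $L_1$.

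Being trivial on $\overline{\kappa}$, the automorphism $\alpha$ then fixes the completed maximal unramified extension $C_0$ of $L_1$. This field lies in $\Omega_0$ and has residue field $\overline{\kappa}$. We conclude by Lemma \ref{lem:extend}.
\end{proof}

\section{The Chebotarev theorem and effectivity}\label{sec:cheb}

\subsection{Approximating a coset of inertia}

We keep the notation of \S\ref{sub:limit}.

\begin{proposition}\label{prop:coset}
Let $\tau_i\in\Gal_{x_i}$, and put $\tau=\tau_\omega|_C\in\Gal_L$. Let $\sigma\in\tau I_L$, and let $f\colon\pi_1(X_\eta)\to\Gamma$ be a continuous homomorphism to a finite group. Then for almost all $i$ there are a $p$-Hecke translate $y_i\in X_\eta(\oK)$ of $x_i$ and an element $\sigma_i\in\Gal_{y_i}\cap\,\tau_iI_K$ whose image under $\Gal_{y_i}\to\Gamma$ is conjugate to $f(\sigma)$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We show that $\tau$ lies over $M$.

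Choose $c\in\sfK_p$ with $(\tau,c)\in\sA$. The automorphism $\tau_\omega$ fixes $L$ and commutes with $\Phi$ on $\Omega_0$. So it fixes $\Phi^r(\xi)$ for every $r\in\IZ$, and this point is the image of $\wt{\xi}a^r$ in $S$. By Lemma \ref{lem:stab}, $a^{-r}ca^r\in\Delta\sfK_p$ for all $r$. Hence the operators $\Ad(a^{-r}ca^r)$ form a bounded set. Since $c\in P(\IQ_p)$ by Theorem \ref{thm:structure}.\ref{str:i}, its component in $N$ must be trivial. Thus $c\in M(\IQ_p)$.

\smallskip
\textbf{Step 2:} We perturb $\sigma$ and conjugate it into $M$.

Choose $g\in\sfK_p$ with $(\sigma,g)\in\sA$, and let $m$ be the component of $g\in P(\IQ_p)$ in $M$. The group $\sA_0\cap\rho^{-1}(\sfK_p)$ is compact, and its image under $\rho$ contains $\nu(t)$ for all $t$ near $1$. The pairs whose first component is killed by $f$ form an open subgroup. So the image of that subgroup also contains $\nu(t)$ for all $t$ sufficiently near $1$.

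The function $\det(1-\Ad(m\nu(t))\mid\fn)$ is a polynomial in $t$ with constant term $1$, so it has finitely many zeros. We may therefore multiply $(\sigma,g)$ by an element of the open subgroup and assume that $\Ad(m)-1$ is invertible on $\fn$. This changes neither $f(\sigma)$ nor the coset $\sigma I_L$.

By \eqref{eq:conj}, $g=umu^{-1}$ for some $u\in N(\IQ_p)$. By Theorem \ref{thm:structure}.\ref{str:ii}, there is a pair $(\beta,u)\in\sA_0$. Put $\sigma'=\beta^{-1}\sigma\beta$, so that $(\sigma',m)\in\sA$.

\smallskip
\textbf{Step 3:} We realize $\sigma'$ at the points $x_i$.

The pair $(\tau^{-1}\sigma',c^{-1}m)$ lies in $\sA_0$, and $c^{-1}m\in M(\IQ_p)$. By Theorem \ref{thm:structure}.\ref{str:iii}, $\tau^{-1}\sigma'=\iota_\omega|_C$ with $\iota_i\in I_K$. Put $\sigma_i=\tau_i\iota_i$, so that $\sigma_\omega|_C=\sigma'$. As $x_i$ is unramified, $\sigma_i$ fixes $x_i$. So $\sigma_i(\wt{x}_i)=\wt{x}_ig_i$ for some $g_i\in\sfK_p$. Passing to the limit and using Lemma \ref{lem:stab}, we find that $\lim g_i\in\Delta m$. After multiplying all the $g_i$ by one element of $\Delta$, we have
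\[
\sigma_i(\wt{x}_i)=\wt{x}_ig_i,\qquad g_i\in G(\IQ_p),\qquad \lim g_i=m.
\]

\smallskip
\textbf{Step 4:} We translate back.

Put $\wt{y}_i=\wt{x}_iu^{-1}$, and let $y_i$ be its image in $S(\oK)$. Then $\sigma_i(\wt{y}_i)=\wt{y}_i\cdot ug_iu^{-1}$. The elements $ug_iu^{-1}$ converge to $g$, which lies in the open subgroup $\sfK_p$. So $\sigma_i$ fixes $y_i$ for almost all $i$.

Let $j\colon C\to\Omega$ be $\beta^{-1}$ followed by the inclusion. The limit of $(\wt{y}_i)$ is $\wt{\xi}u^{-1}=j(\wt{\xi})$, and
\[
j\sigma=\sigma'\beta^{-1}=\sigma_\omega j .
\]
It remains to check that $y_i\in X_\eta$. The limit $j(\xi)$ lies in the open subscheme $\Spec(R[1/p])$ of $S$, so almost all $y_i$ lie there too. For $r\in R$ we have $\lim|r(y_i)|=|j(r)|\le1$. The point $y_i$ is defined over an extension of $K^\ur$ of degree at most $[\sfK_p:\sfK_p\cap u^{-1}\sfK_pu]$. So the non-zero values $|r(y_i)|$ lie in a fixed discrete subgroup of $\mathbb{R}_{>0}$, and it follows that $|r(y_i)|\le1$ for almost all $i$.

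As $R$ is finitely generated, almost all $y_i$ lie in $X_\eta(\oK)$. The maps $y_\omega$ and $j$ agree on $R$, and hence on $A$ by continuity. Lemma \ref{lem:specialize} now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
The hypotheses persist when $X$ is replaced by a non-empty affine open of $U$. So we may assume that $U=X$ is as in Section \ref{sec:group}. For \ref{cheb:i}, apply Proposition \ref{prop:coset} to a generic sequence in $\Sigma$, with all $\tau_i=1$.

For \ref{cheb:ii}, let $\sigma\in\Gal_L$. Write $\kappa^{\mathrm{sep}}$ as an increasing union of finite Galois extensions $\kappa_i$ of $\kappa$, and enumerate the proper closed subsets of $X_s$. The classical Chebotarev theorem for $X_s$ provides, in any dense open, a closed point that is unramified in $\kappa_i$ and whose Frobenius is conjugate to $\sigma|_{\kappa_i}$. Choose such a point outside the first $i$ closed subsets, and admitting a lift $x_i\in\Sigma$ with the same residue field. Let $\tau_i\in\Gal_{x_i}$ be a lift of its Frobenius.

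The sequence $(x_i)$ is generic. Each $\kappa_r$ comes from a finite \'etale cover of an affine open of $X$. By Lemma \ref{lem:specialize}, the elements $\tau=\tau_\omega|_C$ and $\sigma$ have conjugate images in every $\Gal(\kappa_r/\kappa)$. By compactness they have conjugate images in $\Gal_L/I_L$. So a conjugate of $\sigma$ lies in $\tau I_L$, and Proposition \ref{prop:coset} applies.
\end{proof}

\subsection{Effectivity}

We recall the definition from \cite[\S6.6]{GY}, in its equivalent formulation in terms of covers.

\begin{definition}\label{def:effective}
A morphism $Y\to X$ is \emph{semi-\'etale} if it is \'etale on generic fibers and factors through a finite map $Y\to U_{\sO_{K'}}$, where $U\subset X$ is open, $K'/K$ is finite, and $Y$ is smooth over $\sO_{K'}$. A set $\sC$ of classical points of $X_\eta$ is \emph{effective} if the following holds for every connected semi-\'etale $Y\to X$: any finite \'etale Galois cover of $Y_\eta$ that is unramified at all points above $\sC$ extends to a finite \'etale cover of $Y$.
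\end{definition}

A finite \'etale cover of $Y_\eta$ extends to $Y$ as soon as the inertia group of the Shilov field of $Y$ acts trivially on it. Indeed, let $\Spf(A')\subset Y$ be an affine open. The normalization of the regular ring $A'$ in the cover is then unramified in codimension one, and so it is \'etale by Zariski--Nagata purity.

\begin{corollary}\label{cor:effective}
Under the hypothesis of Theorem \ref{thm:cheb}.\ref{cheb:i}, the set $\sC$ is effective.
\end{corollary}

\begin{proof}
Let $Y\to X$ be connected and semi-\'etale, with $U$ as in the definition. Let $V\to Y_\eta$ be a finite \'etale cover that is unramified at all points above $\sC$. Both $V$ and $Y_\eta$ are finite \'etale over $U_\eta$. Choose a finite quotient $\Gamma$ of $\pi_1(U_\eta)$ through which the action on their fibers factors.

The Shilov field $L_Y$ of $Y$ is finite over $L$. An $L$-embedding $L_Y\subset C$ gives a point $z_0$ in the fiber of $Y_\eta$ over $C$. Let $\sigma\in I_{L_Y}$. Then $\sigma\in I_L$ and $\sigma$ fixes $z_0$. By Theorem \ref{thm:cheb}.\ref{cheb:i}, there are $y\in\sC\cap U_\eta$ and $\iota\in I_y$ whose image in $\Gamma$ is conjugate to that of $\sigma$. So the fibers of $V\to Y_\eta$ over $C$ and over $y$ can be identified in such a way that $\sigma$ corresponds to $\iota$.

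Let $z\in Y_\eta(\oK)$ correspond to $z_0$. It is fixed by $\iota$, so $\iota\in I_z$. By assumption, $\iota$ acts trivially on the fiber of $V$ over $z$. Hence $\sigma$ acts trivially on the fiber of $V$ over $z_0$, and $V$ extends to $Y$.
\end{proof}

\subsection{Integral canonical models}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Hecke translates of special points are special. By Corollary \ref{cor:effective}, it is enough to show that the unramified special points have Zariski dense reduction. The last assertion then follows from the pointwise criterion for effective sets \cite[\S7.1]{GY}. Both hypotheses of Theorem \ref{thm:cheb} persist under finite extension of $K$, so we may check them over $E_v$.

In case \ref{main:b}, Bakker--Shankar--Tsimerman \cite[Thm.~1.5]{BST} prove that the $\mu$-ordinary locus is open and dense, and that each $\mu$-ordinary point over a finite field $k'$ lifts to a special point over $W(k')$. This is the hypothesis of Theorem \ref{thm:cheb}.\ref{cheb:ii}, which implies that of \ref{cheb:i}.

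In case \ref{main:a}, suppose first that the datum is of Hodge type. The $\mu$-ordinary locus is open and dense by Wortmann \cite{Wor}. By Shankar--Zhou \cite[Thm.~1.1 and \S6]{SZ}, each of its $\overline{\mathbb{F}}_p$-points has a canonical lift to $W(\overline{\mathbb{F}}_p)$, and this lift is special. It is uniquely characterized by the lifting of automorphisms, so its formation commutes with Galois conjugation. Thus the hypothesis of Theorem \ref{thm:cheb}.\ref{cheb:ii} holds again.

Finally, consider a datum of abelian type. By Kisin's construction \cite[\S3.4]{Kis}, each connected component of the model over $W(\overline{\mathbb{F}}_p)$ receives a finite surjection from a component of a model of Hodge type at hyperspecial level. The two data have the same adjoint datum, so this map preserves special points. The images of the canonical lifts are therefore unramified special points with dense reduction.
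\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siegel}]
We may replace $\mathsf{E}$ by an isogenous curve with complex multiplication by the maximal order. It is then the canonical lift of an ordinary elliptic curve. So $\mathsf{E}^g$, with its product polarization and any prime-to-$p$ level structure, gives an unramified special point. Let $\Sigma$ be the union of the prime-to-$p$ Hecke orbits of these points. It consists of unramified special points, and its reduction is Zariski dense by Chai's theorem on ordinary Hecke orbits \cite{Cha}. Every $p$-Hecke translate of a point of $\Sigma$ is isogenous to $\mathsf{E}^g$. We conclude by applying Corollary \ref{cor:effective} to each component of $X$.
\end{proof}

\section{Unramified test points}\label{sec:small}

In this section $X$ is an arbitrary connected smooth $p$-adic formal scheme over $\sO_K$. We treat finite covers first, and then reduce local systems to finite covers.

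\subsection{Finite covers}

\begin{lemma}\label{lem:raynaud}
Assume $e<p-1$, and let $\Sigma\subset X_\eta$ be a set of unramified points with Zariski dense reduction. Then a finite \'etale Galois cover $V\to X_\eta$ that is unramified at every point of $\Sigma$ extends to a finite \'etale cover of $X$.
\end{lemma}

\begin{proof}
Choose a generic sequence $(x_i)$ in $\Sigma$ lying in an affine open of $X$. It embeds $L$ into $\Omega_0$. All points of $V$ over $x_i$ are defined over $K^\ur$, so all points over $x_\omega$ are defined over $\Omega_0$. Hence the Galois extension $L'/L$ determined by $V$ is contained in $\Omega_0$, and $\pi$ is a uniformizer of $L'$. We must show that the inertia group of $L'/L$ is trivial.

Suppose that it contains an element $\sigma$ of prime order $\ell$. The $K$-linear operator $D=\sigma-1$ on $L'$ satisfies $0<\|D\|\le|\pi|$. Expanding $(1+D)^\ell=1$ gives
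\[
\ell D\,(1+D\,Q(D))=-D^\ell
\]
for a polynomial $Q$ with integer coefficients. The operator $1+DQ(D)$ is a bijective isometry. So $|\ell|\le\|D\|^{\ell-1}\le|\pi|^{\ell-1}$. This forces $\ell=p$ and $e\ge p-1$, a contradiction.
\end{proof}

\subsection{Local systems}

We use the functor $T\mapsto\sE_{\st,T}$ of Guo--Yang \cite[Thm.~1.10]{GY}. For a semi-stable local system $T$ on a smooth formal scheme $Y$, it gives an $F$-isocrystal on $Y_s$ with a monodromy operator, and this operator vanishes exactly when $T$ is crystalline. On semi-stable local systems the functor commutes with pullback, compatibly with composition and with extension of the base field. On a point it is Fontaine's $D_\st$.

The following lemma rearranges the descent argument of \cite[\S7]{GY}.

\begin{lemma}\label{lem:type}
Let $T$ be a de Rham $\IZ_p$-local system on $X_\eta$. There are a non-empty open $U\subset X$ and a finite \'etale Galois cover $V\to U_\eta$ with the following property: for a classical point $x\in U_\eta$, the stalk $T_x$ is semi-stable if and only if $V$ is unramified at $x$.
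\end{lemma}

\begin{proof}
By Morita and Ohkubo \cite{Mor,Ohk}, $T|_{\Gal_L}$ becomes semi-stable over a finite Galois extension $L'/L$. By \cite[\S6.3 and \S6.5]{GY}, there are a non-empty open $U\subset X$, a finite Galois extension $K'/K$, and a connected smooth formal scheme $Y$ over $\sO_{K'}$ with Shilov field $L'K'$, such that $Y$ is finite over $U$ and $Y_\eta\to U_\eta$ is a finite \'etale Galois cover. Its group $\Gamma$ acts on $Y$. By the purity theorem of Du--Liu--Moon--Shimizu \cite{DLMS}, semi-stability can be checked at the Shilov point, so $T|_{Y_\eta}$ is semi-stable.

Let $\Gamma_0\subset\Gamma$ be the subgroup acting trivially on $Y_s$. By functoriality it acts on $\sE=\sE_{\st,T|_{Y_\eta}}$. After shrinking $U$, no element outside $\Gamma_0$ fixes a geometric point of $Y_s$.

Let $y\in Y_\eta$ be a classical point over $x$, and let $\Gamma_y\subset\Gamma$ be the inertia group of $K(y)/K(x)$. It fixes the reduction of $y$, so $\Gamma_y\subset\Gamma_0$. The fiber of $\sE$ at that reduction is $D_\st(T_y)$, compatibly with $\Gamma_y$. Now $T_x$ is semi-stable if and only if $\Gamma_y$ acts trivially on $D_\st(T_y)$. An endomorphism of an $F$-isocrystal on a connected smooth variety is determined by one fiber \cite[Thm.~4.1]{Ogu}. So $T_x$ is semi-stable if and only if $\Gamma_y$ acts trivially on $\sE$.

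Let $\Gamma_1$ be the subgroup generated by the $\Gamma_y$, where $y$ runs through the points lying over those $x$ at which $T$ is semi-stable. It is normal in $\Gamma$ and acts trivially on $\sE$. Hence $T_x$ is semi-stable if and only if $\Gamma_y\subset\Gamma_1$, and we can take $V=Y_\eta/\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Only the ``if'' direction needs proof, and we may assume that $X$ is connected. Suppose that $T$ is semi-stable at the points of $\Sigma$. By \cite{LZ} it is de Rham. Let $V\to U_\eta$ be the cover given by Lemma \ref{lem:type}. It is unramified at the points of $\Sigma\cap U_\eta$, so it extends to an \'etale cover of $U$ by Lemma \ref{lem:raynaud}. Hence $T$ is semi-stable at every classical point of $U_\eta$. These points form an effective subset of $X_\eta$ \cite[\S6.6]{GY}, so $T$ is semi-stable.

If $T$ is moreover crystalline at a point of $\Sigma$, then the monodromy operator of $\sE_{\st,T}$ vanishes on one fiber. It therefore vanishes, and $T$ is crystalline.
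\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Fix $r\ge0$, let $K=\IQ_p(\mu_{p^{r+1}})$, and let $X$ be the ordinary locus of a modular curve over $\sO_K$ with neat level prime to $p$. Let $V\to X_\eta$ be the cover trivializing the $p$-torsion of the universal elliptic curve, and let $T$ be the direct image of $\IZ_p$ from $V$. A Galois representation with finite image is semi-stable if and only if it is crystalline, if and only if it is unramified. By Serre--Tate theory \cite{Kat}, $V$ is unramified at $x$ if and only if the Serre--Tate parameter of $x$ is a $p$-th power in the completion of $K(x)^\ur$.

The parameter of a special point is a root of unity of $p$-power order. So $T$ is crystalline at all special points for which this order divides $p^r$. It is not semi-stable at a point with parameter $1+\pi$, nor at any sufficiently close unramified classical point. Thus Theorem \ref{thm:main} fails if the $p$-part of the conductor of the special points is bounded. For $r=0$ we have $e=p-1$, and the canonical lifts are unramified with dense reduction. So the bound in Theorem \ref{thm:small} cannot be improved.
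\end{example}

\end{document}
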